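\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\mO}{\mathcal O}
\newcommand{\mC}{\mathcal C}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diags}{Diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}

\title{Mutation Equivalence of Restricted Poset Polytopes\\ via Local Moves}
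\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clarke, Higashitani and Zaffalon proved that the restricted order and restricted chain polytopes of a Young diagram are related by combinatorial mutations. We give a short, self-contained proof. We attach a restricted chain-order polytope to every subset of the diagram, not only to up-sets, and observe that a local move of the RSK correspondence slides one box of the subset along its diagonal. Every polytope along the way is then given by linear inequalities, so convexity needs no separate argument. The same proof shows that the polytopes of all subsets are mutation equivalent.
\end{abstract}

\section{Introduction}

For a rational polytope $P \subset \RR^N$, the number of lattice points in $nP$ is a quasi-polynomial in $n$. Its period can be smaller than the common denominator of the vertices of $P$, a phenomenon known as \emph{period collapse}. One way to explain this is to transform $P$ into a better understood polytope without changing the count. \emph{Combinatorial mutations} \cite{ACGK, Hig} are such transformations. They are piece-wise linear shears whose image is required to be convex, and the work in constructing them usually lies in that requirement. The next example shows how we will meet it.

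\begin{example}\label{ex: intro}
Label the boxes of a $2 \times 2$ square by $\left(\begin{smallmatrix} a & b \\ c & s \end{smallmatrix}\right)$. Its order polytope is given by
\[
0 \le x_a \le \min\{x_b, x_c\}, \qquad \max\{x_b, x_c\} \le x_s \le 1.
\]
Keep $x_b$ and $x_c$ fixed, reflect the first interval and translate the second:
\[
y_a = \min\{x_b, x_c\} - x_a, \qquad y_b = x_b, \qquad y_c = x_c, \qquad y_s = x_s - \max\{x_b, x_c\}.
\]
The image is given by $0 \le y_a \le \min\{y_b, y_c\}$ and $0 \le y_s \le 1 - \max\{y_b, y_c\}$, so it is convex. The diagonal sum $x_a + x_s$ becomes the linear form $y_s + y_b + y_c - y_a$. Hence the slices on which this sum is constant also have convex images.
\end{example}

We are concerned with such slices of Stanley's order and chain polytopes \cite{Sta} for an arbitrary Young diagram. For square diagrams, Alexandersson, Hopkins and Zaimi \cite{AHZ} compared the slices by Pak's piece-wise linear form \cite{Pak} of the Robinson--Schensted--Knuth (RSK) correspondence, and deduced period collapse for restricted Birkhoff polytopes. Clarke, Higashitani and Zaffalon then proved that the slices are mutation equivalent for every diagram \cite[Theorem~3.1]{CHZ}; see also the extended abstract \cite{CHZ2}. Their proof, the only one we know of, passes through polytopes indexed by up-sets. It first checks the inequalities and hyperplanes of these polytopes against Pak's map, case by case. It then factors each step of Pak's map into tropical maps and a unimodular map, and proves that the intermediate images are convex by an induction that follows their vertices and edges.

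In this paper we show that Example~\ref{ex: intro} already contains the general argument, once up-sets are replaced by arbitrary subsets. Most of the ingredients are known. The map in the example is the tropical form of the inverse of a \emph{local move} of O'Connell, Sepp\"al\"ainen and Zygouras \cite[Section~3]{OSZ}. Its non-linear factor is the tropical map used in \cite{CHZ}, and our moves compose to Pak's map. Chain-order polytopes of arbitrary subsets are due to Fang, Fourier, Litza and Pegel \cite{FFLP}, following \cite{FF}. For the unrestricted polytopes of a rectangle, a related sequence of mutations comes from plabic graphs; see \cite{HN}. What we add is that each local move carries one chain-order polytope onto another, together with a recursion that keeps track of the slices. No information about vertices or edges is needed, and no property of RSK is assumed.

\medskip
\noindent\textbf{Outline.}
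Section~\ref{sec: prelim} fixes the definitions. Section~\ref{sec: main} states the theorem of \cite{CHZ} (Theorem~\ref{thm: main}) and its extension to all subsets (Theorem~\ref{thm: all subsets}). Both are proved in Section~\ref{sec: proofs}, from Lemmas~\ref{lem: one box} and~\ref{lem: move}. Section~\ref{sec: observations}, which the proofs do not use, recovers the intermediate polytopes of \cite{CHZ} and records a consequence for Ehrhart quasi-polynomials.

\section{Preliminaries}\label{sec: prelim}

\subsection{Combinatorial mutations}

A primitive vector $w \in \ZZ^N$ and a lattice polytope $F \subset w^\perp$ determine the \emph{tropical map}
\[
\varphi_{w,F} : \RR^N \to \RR^N, \qquad x \mapsto x - \min\{x \cdot f \mid f \in F\}\, w,
\]
whose inverse is $\varphi_{-w,F}$. The image of a polytope $P$ under a tropical map is a \emph{combinatorial mutation} of $P$ provided that it is convex. Polytopes joined by a finite sequence of combinatorial mutations are \emph{mutation equivalent}, written $P \sim Q$.

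A \emph{unimodular map} is an element of $\mathrm{GL}_N(\ZZ)$. It is customary to allow these as further steps in a mutation equivalence, and the proof in \cite{CHZ} does so. The next observation lets us keep to the strict definition. A reader who allows unimodular maps may skip it.

\begin{prop}\label{prop: unimodular}
Let $P \subset \RR^N$ be a polytope and $\psi$ a unimodular map. If $\psi(P) \subset h^\perp$ for some non-zero $h \in \ZZ^N$, then $P \sim \psi(P)$.
\end{prop}

\begin{proof}
Take $h$ primitive and choose $z \in \ZZ^N$ with $h \cdot z = 1$. The map $x \mapsto x - 2(h \cdot x) z$ has determinant $-1$ and fixes $\psi(P)$ pointwise, so we may assume that $\det \psi = 1$. Then $\psi$ is a product of elementary shears $x \mapsto x \pm x_j e_i$ with $i \ne j$. Such a shear preserves convexity, and it is the tropical map with $w = e_i$ and $F = \{\mp e_j\}$.
\end{proof}

\subsection{Posets and polytopes}

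Let $\NN = \{1, 2, \dots\}$ and order $\NN^2$ component-wise. A \emph{Young diagram} is a finite non-empty down-set $\lambda \subset \NN^2$. Its elements are \emph{boxes}, placed like the entries of a matrix. For a box $p = (i,j)$ we put
\[
p^{\uparrow} = (i-1, j), \qquad p^{\leftarrow} = (i, j-1), \qquad p^{\nwarrow} = (i-1, j-1).
\]
The standard basis vectors of $\RR^\lambda$ are written $e_p$. The \emph{order polytope} $\mO(\lambda)$ consists of the $x \in [0,1]^\lambda$ with $x_p \le x_q$ whenever $p \le q$. The \emph{chain polytope} $\mC(\lambda)$ consists of the $x \in \RR_{\ge 0}^\lambda$ whose sum over every chain is at most $1$.

Fix $k \in \NN$. Let $\hat\lambda$ be $\lambda$ with a new least element $\hat 0$ and a new greatest element $\hat 1$, and write $u \lessdot v$ if $v$ covers $u$ in $\hat\lambda$. For every $x \in \RR^\lambda$ we set $x_{\hat 0} = 0$ and $x_{\hat 1} = k$.

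\begin{definition}[{\cite[Section~1.3]{FFLP}}]\label{def: P}
Let $C \subseteq \lambda$ be any subset. A \emph{$C$-chain} is a chain
\[
u \lessdot q_1 \lessdot \dots \lessdot q_m \lessdot v \qquad \text{with } m \ge 0, \quad q_1, \dots, q_m \in C, \quad u, v \in \hat\lambda \setminus C.
\]
The \emph{chain-order polytope} $P_C \subset \RR^\lambda$ is defined by
\[
x_q \ge 0 \ \text{ for } q \in C, \qquad x_u + x_{q_1} + \dots + x_{q_m} \le x_v \ \text{ for every $C$-chain}.
\]
\end{definition}

The $\emptyset$-chains are the cover relations of $\hat\lambda$ and the $\lambda$-chains are its maximal chains. So $P_\emptyset = k\mO(\lambda)$ and $P_\lambda = k\mC(\lambda)$.

\subsection{Restricted chain and order polytopes}

\begin{setup}\label{setup}
Let $\lambda$ be a Young diagram, $k \in \NN$, and $\diags(\lambda) = \{i - j \mid (i,j) \in \lambda\}$. For $\ell \in \diags(\lambda)$, the boxes with $i - j = \ell$ form the \emph{$\ell$th diagonal}, and $r_\ell$ is the largest of them. Let $\underline d = (d_\ell)_{\ell \in \diags(\lambda)}$ be a vector of integers.
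\end{setup}

\begin{definition}[\cite{CHZ}]
The \emph{restricted order polytope} and the \emph{restricted chain polytope} are the following, possibly empty, slices:
\begin{align*}
\mO(\lambda)^k_{\underline d} &= \Big\{ x \in k\mO(\lambda) \ \Big|\ \sum_{i - j = \ell} x_{(i,j)} = d_\ell \text{ for all } \ell \in \diags(\lambda) \Big\}, \\
\mC(\lambda)^k_{\underline d} &= \Big\{ x \in k\mC(\lambda) \ \Big|\ \sum_{p \le r_\ell} x_p = d_\ell \text{ for all } \ell \in \diags(\lambda) \Big\}.
\end{align*}
\end{definition}

\section{Main results}\label{sec: main}

From now on we work in Setup~\ref{setup}. Our goal is the following theorem.

\begin{theorem}[{\cite[Theorem~3.1]{CHZ}}]\label{thm: main}
For all $\lambda$, $k$ and $\underline d$, we have $\mO(\lambda)^k_{\underline d} \sim \mC(\lambda)^k_{\underline d}$.
\end{theorem}

One of these polytopes is cut out by sums along diagonals and the other by sums over rectangles. Each kind of sum satisfies a recursion. We interpolate between them by choosing the recursion separately at each box.

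\begin{definition}\label{def: Q}
For $C \subseteq \lambda$ and $p \in \lambda$, define linear forms $\sigma^C_p$ on $\RR^\lambda$ by
\begin{equation}\label{eq: sigma}
\sigma^C_p =
\begin{cases}
x_p + \sigma^C_{p^{\nwarrow}} & \text{if } p \notin C, \\[2pt]
x_p + \sigma^C_{p^{\uparrow}} + \sigma^C_{p^{\leftarrow}} - \sigma^C_{p^{\nwarrow}} & \text{if } p \in C,
\end{cases}
\end{equation}
where $\sigma^C_{(i,j)} = 0$ if $i = 0$ or $j = 0$. The \emph{restricted chain-order polytope} of $C$ is
\[
Q_C = \{ x \in P_C \mid \sigma^C_{r_\ell}(x) = d_\ell \text{ for all } \ell \in \diags(\lambda) \}.
\]
\end{definition}

The form $\sigma^\emptyset_p$ is the sum along the diagonal of $p$, up to and including $p$. By inclusion-exclusion, $\sigma^\lambda_p = \sum_{q \le p} x_q$. Therefore
\[
Q_\emptyset = \mO(\lambda)^k_{\underline d} \qquad \text{and} \qquad Q_\lambda = \mC(\lambda)^k_{\underline d},
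\]
and Theorem~\ref{thm: main} is the case $C = \lambda$ of the next statement.

\begin{theorem}\label{thm: all subsets}
For every subset $C \subseteq \lambda$, we have $Q_\emptyset \sim Q_C$.
\end{theorem}

We build $C$ one box at a time, larger boxes first. Each new box enters at the start of its diagonal and slides to its place by the move of Example~\ref{ex: intro}.

\begin{example}
Let $\lambda$ be the $3 \times 3$ square and $k = 9$. We follow one point as the box $(3,3)$ is added to the empty set. The current subset is shaded.
\[
\begin{ytableau} 1 & 3 & 5 \\ 4 & 6 & 8 \\ 5 & 7 & 9 \end{ytableau}
\ \longmapsto\
\begin{ytableau} *(yellow!50) 1 & 3 & 5 \\ 4 & 6 & 8 \\ 5 & 7 & 9 \end{ytableau}
\ \longmapsto\
\begin{ytableau} 2 & 3 & 5 \\ 4 & *(yellow!50) 2 & 8 \\ 5 & 7 & 9 \end{ytableau}
\ \longmapsto\
\begin{ytableau} 2 & 3 & 5 \\ 4 & 5 & 8 \\ 5 & 7 & *(yellow!50) 1 \end{ytableau}
\]
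The value of $\sigma^C_{(3,3)}$ is $9 + 6 + 1$ in the first two diagrams, $9 + (2 + 3 + 4 - 2)$ in the third, and $1 + (8+3) + (7+4) - (5+2)$ in the fourth. It equals $16$ throughout.
\end{example}

\section{Proofs}\label{sec: proofs}

The first lemma adds one box to $C$ in two different ways. The second combines the two ways so as to respect the hyperplanes.

\begin{notation}
For $p \in \lambda \setminus C$ we abbreviate $C \cup \{p\}$ to $C + p$, and put
\[
L_p(x) = \max\,(x_u + x_{q_1} + \dots + x_{q_m}), \qquad U_p(x) = \min\,(x_v - x_{q_1} - \dots - x_{q_m}).
\]
The maximum is over the $C$-chains ending at $v = p$, and the minimum is over those starting at $u = p$. Both kinds exist because $\hat 0, \hat 1 \notin C$. Neither function depends on $x_p$. When we describe a map, the coordinates not mentioned are unchanged.
\end{notation}

The following is a one-box version of the transfer maps in \cite{Sta} and \cite[Section~2]{FFLP}.

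\begin{lemma}\label{lem: one box}
For $p \in \lambda \setminus C$, each of the maps $x_p \mapsto x_p - L_p(x)$ and $x_p \mapsto U_p(x) - x_p$ is a bijection from $P_C$ to $P_{C+p}$.
\end{lemma}

\begin{proof}
A chain avoiding $p$ is a $C$-chain if and only if it is a $(C+p)$-chain. So the two polytopes have the same inequalities not involving $x_p$. The $(C+p)$-chains through $p$ are exactly the concatenations of a $C$-chain ending at $p$ with one starting at $p$. Hence the remaining inequalities are
\[
L_p \le x_p \le U_p \ \text{ for } P_C, \qquad 0 \le x_p \le U_p - L_p \ \text{ for } P_{C+p}.
\]
Both maps send the first interval bijectively onto the second.
\end{proof}

\begin{lemma}\label{lem: move}
Let $s \in \lambda$, and suppose that $C \subseteq \lambda$ contains no box $p \le s$.
\begin{enumerate}
\item[\textup{(i)}] If $s$ is in the first row or column, then $Q_{C+s} = \psi(Q_C)$ for a unimodular map $\psi$.
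\item[\textup{(ii)}] Otherwise, let $a = s^{\nwarrow}$. Then $Q_{C+s} = \psi(\varphi(Q_{C+a}))$ for a tropical map $\varphi$ and a unimodular map $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The box $s$ covers a single element $u \in \hat\lambda$, and $u \notin C$, so $L_s = x_u$. By Lemma~\ref{lem: one box}, the unimodular map $\psi : x_s \mapsto x_s - x_u$ sends $P_C$ onto $P_{C+s}$. (If $u = \hat 0$, it is the identity.) For $y = \psi(x)$, the recursion \eqref{eq: sigma} gives
\[
\sigma^{C+s}_s(y) = y_s + y_u = x_s = \sigma^C_s(x).
\]
At every other box, both the coordinate and the rule in \eqref{eq: sigma} are unchanged. So $\sigma^{C+s}_p(y) = \sigma^C_p(x)$ for all $p$, and $\psi(Q_C) = Q_{C+s}$.

(ii) Let $b = s^{\uparrow}$ and $c = s^{\leftarrow}$, so that $\left(\begin{smallmatrix} a & b \\ c & s \end{smallmatrix}\right)$ is a square of boxes outside $C$. The elements covering $a$ are $b$ and $c$, and so are the elements covered by $s$. Hence $U_a = \min\{x_b, x_c\}$ and $L_s = \max\{x_b, x_c\}$. Define $y = \theta(x)$ by
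\[
y_a = \min\{x_b, x_c\} - x_a, \qquad y_s = x_s - \max\{x_b, x_c\}.
\]
The first substitution is its own inverse. So, by Lemma~\ref{lem: one box}, $\theta$ is a composition of bijections
\[
P_{C+a} \longrightarrow P_C \longrightarrow P_{C+s}.
\]
Since $\min\{x_b, x_c\} + \max\{x_b, x_c\} = x_b + x_c$, we have $\theta = \psi \circ \varphi_{w,F}$, where
\[
w = e_a - e_s, \qquad F = \conv\{e_b, e_c\}, \qquad \psi : (x_a, x_s) \mapsto (-x_a,\ x_s - x_b - x_c).
\]

It remains to compare the hyperplanes. Write $\sigma_p = \sigma^{C+a}_p(x)$ and $\tau_p = \sigma^{C+s}_p(y)$. We show by induction on $p$ that $\tau_p = \sigma_p$ for all $p \ne a$. If $p \notin \{a, s\}$, then $y_p = x_p$ and both sides obey the same rule in \eqref{eq: sigma}. That rule does not refer to $a$: it could do so only for $p = b$ or $p = c$, and these obey the first rule. For $p = s$, we use $b^{\nwarrow} = a^{\uparrow}$ and $c^{\nwarrow} = a^{\leftarrow}$ to get
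\begin{align*}
\tau_s = y_s + \tau_b + \tau_c - \tau_a
&= (y_s + x_b + x_c - y_a) + \sigma_{a^{\uparrow}} + \sigma_{a^{\leftarrow}} - \sigma_{a^{\nwarrow}} \\
&= (x_s + x_a) + \sigma_{a^{\uparrow}} + \sigma_{a^{\leftarrow}} - \sigma_{a^{\nwarrow}}
= x_s + \sigma_a = \sigma_s.
\end{align*}
The box $a$ is none of the $r_\ell$, because $s$ follows it on its diagonal. Thus $\theta(Q_{C+a}) = Q_{C+s}$.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm: main} and~\ref{thm: all subsets}]
If $\lambda$ is a single box, then $Q_\emptyset = Q_\lambda$. Otherwise $\lambda$ has at least two diagonals. For any $C$, the integral forms $\sigma^C_{r_\ell}$ are linearly independent, because \eqref{eq: sigma} is unitriangular. They take constant integer values on $Q_C$, so some non-zero integer combination of them vanishes on $Q_C$. Proposition~\ref{prop: unimodular} therefore applies to the maps $\psi$ in Lemma~\ref{lem: move}. In part (ii) of that lemma, $\varphi(Q_{C+a}) = \psi^{-1}(Q_{C+s})$ is convex, so it is a combinatorial mutation of $Q_{C+a}$. Hence the two parts give $Q_C \sim Q_{C+s}$ and $Q_{C+a} \sim Q_{C+s}$, respectively.

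Now let $D \subseteq \lambda$ be non-empty, let $r$ be a minimal element of $D$, and put $C = D \setminus \{r\}$. List the boxes on the diagonal of $r$, up to $r$, as $s_1 < \dots < s_n = r$. Since $C$ contains no box $p \le r$, Lemma~\ref{lem: move} applies to every $s_i$, and
\begin{equation}\label{eq: slide}
Q_C \sim Q_{C + s_1} \sim Q_{C + s_2} \sim \dots \sim Q_{C + s_n} = Q_D.
\end{equation}
By induction on $|D|$, we get $Q_\emptyset \sim Q_D$. Taking $D = \lambda$ gives Theorem~\ref{thm: main}.
\end{proof}

\begin{remark}
Suppose that $C$ and $D$ in \eqref{eq: slide} are up-sets. The composition of the moves replaces $x_r$ by $x_r - L_r$, and replaces $x_{s_i}$ by $L_{s_i} + U_{s_i} - x_{s_i}$ for $i < n$. This is one step of Pak's map \cite[Section~4]{Pak}; see also \cite{Hop}. In the proof of Lemma~\ref{lem: move}(ii), the one sum that changes satisfies
\[
\sigma_a + \tau_a = \min\{\sigma_b + \sigma_{a^{\leftarrow}},\ \sigma_c + \sigma_{a^{\uparrow}}\}.
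\]
This is the tropical octahedron recurrence. Its connection with RSK through partial sums, which lies behind Definition~\ref{def: Q}, is known from the work of Danilov and Koshevoy \cite{DK}.
\end{remark}

\section{Observations about up-sets and period collapse}\label{sec: observations}

For an up-set $C$, a polytope $\mO_C(\lambda)^k_{\underline d}$ is introduced in \cite[Definition~3.3]{CHZ}. It is the restricted chain polytope if $C = \lambda$. Otherwise its inequalities are $0 \le x_p \le k$ for all $p$, $x_p \le x_q$ for $p \le q$ outside $C$, and
\begin{equation}\label{eq: upset inequality}
x_p + x_{q_1} + \dots + x_{q_n} \le k \quad \text{for } p < q_1 < \dots < q_n \text{ with } p \notin C \text{ and } q_i \in C.
\end{equation}
With $R_\ell = \{p \in \lambda \mid p \le r_\ell\}$, its equations read, in our notation,
\begin{equation}\label{eq: upset equation}
\sum_{s \in \max(R_\ell \setminus C)} \sigma^\emptyset_s \ - \sum_{t \in \min(R_\ell \cap C)} \sigma^\emptyset_{t^{\nwarrow}} \ + \sum_{q \in R_\ell \cap C} x_q = d_\ell \qquad (\ell \in \diags(\lambda)).
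\end{equation}
Theorem~\ref{thm: all subsets} covers these polytopes too.

\begin{prop}
If $C$ is an up-set, then $Q_C = \mO_C(\lambda)^k_{\underline d}$.
\end{prop}

\begin{proof}
We may assume that $C \ne \lambda$. A $C$-chain that meets $C$ then starts in $\lambda \setminus C$ and ends at $\hat 1$, so the inequalities of $P_C$ are among those above. Conversely, a point of $P_C$ is non-negative, and weakly increasing on $\lambda \setminus C$. Refine a chain as in \eqref{eq: upset inequality}, with $n \ge 0$, to a saturated chain from $p$ to $\hat 1$, and let $u$ be its last box outside $C$. Then $x_p \le x_u$, and the $C$-chain starting at $u$ gives \eqref{eq: upset inequality}. In particular, every coordinate is at most $k$.

For the equations, write $\sigma_p = \sigma^C_p$ and $\Delta_p = \sigma_p - \sigma_{p^{\uparrow}} - \sigma_{p^{\leftarrow}} + \sigma_{p^{\nwarrow}}$. Then $\sigma_{r_\ell} = \sum_{p \in R_\ell} \Delta_p$, and $\Delta_p = x_p$ for $p \in C$. In the sum of the $\Delta_p$ over the down-set $R_\ell \setminus C$, the coefficient of $\sigma_q$ for a box $q$ is $1$ if $q$ is maximal in $R_\ell \setminus C$, is $-1$ if $q = t^{\nwarrow}$ with $t$ minimal in $R_\ell \cap C$, and is $0$ otherwise. Since $\sigma_q = \sigma^\emptyset_q$ on the down-set $\lambda \setminus C$, the form $\sigma_{r_\ell}$ is the left side of \eqref{eq: upset equation}.
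\end{proof}

Tropical maps permute $\ZZ^N$ and commute with positive dilations, so Theorem~\ref{thm: all subsets} has the following consequence.

\begin{corollary}
The polytopes $Q_C$, for all $2^{|\lambda|}$ subsets $C \subseteq \lambda$, have the same Ehrhart quasi-polynomial.
\end{corollary}

When $\lambda$ is a rectangle, the Ehrhart quasi-polynomial of $Q_\emptyset$ is a polynomial \cite[Proposition~5.1]{CHZ}, by the comparison with Gelfand--Tsetlin polytopes in \cite{AHZ}. In that case every $Q_C$ with a non-integral vertex has period collapse. For other shapes, polynomiality is posed as a question in \cite{CHZ}. It holds whenever one of the $Q_C$ is a lattice polytope, which suggests the following.

\begin{question}
For which $\lambda$, $k$ and $\underline d$ is there a subset $C \subseteq \lambda$ such that $Q_C$ is a lattice polytope?
\end{question}

\begin{thebibliography}{99}

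\bibitem{ACGK}
M.~Akhtar, T.~Coates, S.~Galkin, and A.~M. Kasprzyk.
\newblock Minkowski polynomials and mutations.
\newblock {\em SIGMA}, 8:094, 2012.

\bibitem{AHZ}
P.~Alexandersson, S.~Hopkins, and G.~Zaimi.
\newblock Restricted Birkhoff polytopes and Ehrhart period collapse.
\newblock arXiv:2206.02276, 2022.

\bibitem{CHZ}
O.~Clarke, A.~Higashitani, and F.~Zaffalon.
\newblock Restricted chain-order polytopes via combinatorial mutations.
\newblock arXiv:2211.07995, 2022.

\bibitem{CHZ2}
O.~Clarke, A.~Higashitani, and F.~Zaffalon.
\newblock Combinatorial mutation equivalence of restricted chain-order polytopes.
\newblock {\em S\'em. Lothar. Combin.}, Proceedings of FPSAC 2026 (Seattle), Article 43, 2026.

\bibitem{DK}
V.~I. Danilov and G.~A. Koshevoy.
\newblock The octahedron recurrence and RSK-correspondence.
\newblock {\em S\'em. Lothar. Combin.}, 54A:B54An, 2005/07.

\bibitem{FF}
X.~Fang and G.~Fourier.
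\newblock Marked chain-order polytopes.
\newblock {\em European J. Combin.}, 58:267--282, 2016.

\bibitem{FFLP}
X.~Fang, G.~Fourier, J.-P. Litza, and C.~Pegel.
\newblock A continuous family of marked poset polytopes.
\newblock arXiv:1712.01037, 2017.

\bibitem{Hig}
A.~Higashitani.
\newblock Two poset polytopes are mutation-equivalent.
\newblock arXiv:2002.01364, 2020.

\bibitem{HN}
A.~Higashitani and Y.~Nakajima.
\newblock Combinatorial mutations of Newton--Okounkov polytopes arising from plabic graphs.
\newblock arXiv:2107.04264, 2021.

\bibitem{Hop}
S.~Hopkins.
\newblock RSK via local transformations.
\newblock Notes, 2014; arXiv:2510.22082.

\bibitem{OSZ}
N.~O'Connell, T.~Sepp\"al\"ainen, and N.~Zygouras.
\newblock Geometric RSK correspondence, Whittaker functions and symmetrized random polymers.
\newblock {\em Invent. Math.}, 197:361--416, 2014.

\bibitem{Pak}
I.~Pak.
\newblock Hook length formula and geometric combinatorics.
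\newblock {\em S\'em. Lothar. Combin.}, 46:B46f, 2001.

\bibitem{Sta}
R.~P. Stanley.
\newblock Two poset polytopes.
\newblock {\em Discrete Comput. Geom.}, 1(1):9--23, 1986.

\end{thebibliography}

\end{document}
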